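# Gaussian reference measures on Bergman spaces for nonlinear heat equations with white-noise boundary forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a heat equation on an interval with an arbitrary polynomial reaction term and white noise in its two Neumann boundary conditions. For nonlinear parabolic equations driven by finitely many Brownian motions, Hörmander-type theorems give densities for finite-dimensional projections of the state. We prove that here the whole state has a density. After an explicit triangular change of its Taylor coefficients, the solution has continuous paths in the Bergman spaces of the square whose diagonal is the interval. In these variables its law at every positive time, and every invariant measure, is absolutely continuous with respect to the Gaussian law of the linear equation. No smallness is assumed. In the original variables, the absolutely continuous part of the law is exactly its restriction to a Bergman space. For the Allen–Cahn equation with a large parameter, this part and the singular part are both nonzero.

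**MSC2020:** 60H15, 35R60, 30H20, 93B03. **Keywords:** boundary noise, Bergman spaces, reachable space, absolute continuity, Borel transform.

## 1. Introduction

This paper uses Bergman spaces to describe the law of a nonlinear parabolic equation driven by only two Brownian motions. Let $\ell=\pi/2$, let $I=(-\ell,\ell)$, and let $f$ be a real polynomial. The system is

$$
\begin{cases}
u_t=u_{xx}+f(u) & (t>0,\ x\in I),\\
\pm u_x(t,\pm\ell)=\dot W^\pm_t & (t>0),\\
u(0,\cdot)=u_0,
\end{cases}\tag{1.1}
$$

where $W^+$ and $W^-$ are independent standard Brownian motions.

For $f=0$ the relevant complex domain is the square $D$ with diagonal $I$. Hartmann and Orsoni [HO] proved that the states reachable with $L^2$ Neumann inputs form the Bergman–Sobolev space of $D$. Building on this, Micu, Rovenţa and Tucsnak [MRT] showed that the linear process of Da Prato and Zabczyk [DZ] has continuous paths in weighted Bergman–Sobolev spaces on every thinner rhombus. For nonlinear equations, the available results on holomorphic reachable states are deterministic and concern small data [LR, ELT, ET].

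Two kinds of results are known about the laws of nonlinear stochastic PDEs. When the noise acts on all modes, Girsanov-type arguments can compare the full law with a Gaussian measure [MS, CHT], and in other regimes the two are mutually singular [HKN]. When there are finitely many Brownian motions, Malliavin calculus gives densities for finite-dimensional projections [MP, BM, HM]. In the second situation the first obstacle to going further is to find a reference measure.

This raises a question: *can the Gaussian measure that the linear equation defines on a Bergman space serve as a reference measure for the nonlinear equation?*

In the original variables it cannot, because the state may have complex singularities inside $D$. It can after a change of variables. Consider the series

$$
\mathcal Bu(t)(s)=\sum_{n\geq0}\partial_t^nu(t,0)\frac{s^{2n}}{(2n)!}+\sum_{n\geq0}\partial_t^n u_x(t,0)\frac{s^{2n+1}}{(2n+1)!}.\tag{1.2}
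$$

By the equation, this series is a function of the state $u(t)$, and it determines that state. For $f=0$ it is the Taylor series of $u(t)$. Informally, our results are as follows.

*For every polynomial $f$ and every initial state, $\mathcal Bu(t)$ lies in the Bergman spaces of the full square, and its law has a density with respect to the Gaussian law of the linear equation. The law of $u(t)$ itself has such a density exactly on the event that $u(t)$ lies in a Bergman space of the square. The probability of this event can be strictly between zero and one.*

We know of no earlier theorem giving the full law of a nonlinear parabolic equation with finitely many Brownian motions a density with respect to an explicit measure. The results are limited to one space dimension and to Neumann noise, and they assert absolute continuity, not equivalence.

Several tools come from earlier work. The series (1.2) is the one used in the flatness method [MRR]. The correspondence between space and time derivatives for nonlinear heat equations was used by Laurent and Rosier [LR], and related linearizing transformations appear in [VK]. Convolution estimates in the Borel plane go back to work such as [CoT]. Exponential Fourier weights and their strict subadditivity are used in [FT, BRS], and exact Gevrey classes for outputs of the linear equation in [DL]. Mattingly and Suidan [MS] introduced the idea of replacing an inadmissible Girsanov shift by one with the same effect at a single time. Our construction of that shift is different from theirs.

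## 2. Notation, main results and plan of the proofs

### 2.1. Notation and statements

Set
$$
\rho(s)=\ell-|\operatorname{Re}s|-|\operatorname{Im}s|,\qquad D=\{s\in\mathbb C:\rho(s)>0\}.
$$
We write $A^p(D)=L^p(D)\cap\operatorname{Hol}(D)$ and
$$
\mathcal H=A^{1,2}(D)=\{a\in A^2(D):a'\in A^2(D)\}.
$$
Holomorphic functions are identified with their restrictions to $I$ and with their Taylor series at $0$. Measures live on the real subspaces of functions that are real on $I$.

Fix $m\geq2$ with $\deg f\leq m$, and let $X=L^{2m}(I)$. For $u_0\in X$, system (1.1) has a unique solution up to a blow-up time $T^*\in(0,\infty]$, and $u(t)$ is real analytic on $I$ for $0<t<T^*$ (see Section 3). Let $\psi$ be the solution for $f=0$ and $u_0=0$, and let $\gamma$ be the law of $\psi(1)$.

For a formal power series $a(s)$ there is a unique formal series $\mathsf a(t,s)=\sum_n a_n(s)t^n/n!$ with
$$
\mathsf a_t=\mathsf a_{ss}+f(\mathsf a),\qquad a_0=a.\tag{2.1}
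$$
We define
$$
\mathcal Ba(s)=\sum_{n\ge0} a_n(0)\frac{s^{2n}}{(2n)!}+\sum_{n\ge0} a_n'(0)\frac{s^{2n+1}}{(2n+1)!},
$$
in agreement with (1.2). By induction, $(\mathcal Ba)^{(j)}(0)-a^{(j)}(0)$ vanishes for $j=0,1$ and is a polynomial in $a(0),\dots,a^{(j-2)}(0)$ for $j\geq2$. For example, $(\mathcal Ba)''(0)=a''(0)+f(a(0))$. Thus $\mathcal B$ is a triangular bijection of the space of formal power series.

**Theorem 2.1.** *Let $f$ be a real polynomial and let $u_0\in X$.*

1. *Almost surely, $t\mapsto\mathcal Bu(t)$ is continuous from $(0,T^*)$ to $A^p(D)$ for every $p\in[1,\infty)$.*
2. *For every $T>0$, the measure $\mathbb P(T<T^*,\ \mathcal Bu(T)\in\cdot)$ is absolutely continuous with respect to $\gamma$.*
3. *Every invariant probability measure $\mu$ of (1.1) satisfies $\mathcal B_*\mu\ll\gamma$.*

The next result gives the Lebesgue decomposition in the original variables.

**Theorem 2.2.** *Let $4m<p<\infty$. Let $\mu$ be either $\mathbb P(T<T^*,\ u(T)\in\cdot)$ with $T>0$, or an invariant probability measure. Then the absolutely continuous part of $\mu$ with respect to $\gamma$ is the restriction of $\mu$ to $A^p(D)$.*

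Both parts of this decomposition can be nonzero.

**Theorem 2.3.** *Let $f(u)=\lambda(u-u^3)$ with $\lambda>4\pi^2$, let $m=3$, and let $12<p<\infty$. Invariant probability measures exist, and each of them satisfies*
$$
0<\mu(A^p(D))\leq\mu(\operatorname{Hol}(D))<1 .
$$
*In particular, $\mu$ is not singular with respect to $\gamma$, and it is not absolutely continuous with respect to any Gaussian measure on $X$.*

**Remark 2.4.** Cauchy's estimate gives $|a'|\leq C\rho^{-1-2/p}\|a\|_{A^p}$. Hence, for $\delta>4/p$, the space $A^p(D)$ embeds in the spaces $A^{1,2}_\delta(D_\Theta)$, $\Theta<\pi/4$, of [MRT], translated to $I$. Theorem 2.1 therefore extends their Neumann regularity theorem, for positive times, to every polynomial nonlinearity.

### 2.2. Plan of the proofs

At a point $x$, the time frequency $\tau$ of a linear solution is damped by the factor $e^{-\rho(x)\sqrt{|\tau|/2}}$. Section 4 shows that large nonlinear solutions have exactly the same damping. This allows us, in Section 5, to solve the linear heat equation sideways from the midpoint all the way to the boundary. We find that $\mathcal Bu$ solves the linear equation with input $\dot W+h$, where $h$ is adapted and lies in $H^{-\varepsilon}_{\rm loc}$.

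Girsanov's theorem needs a square integrable input. We construct a causal filter that regularizes $h$ without changing the state at a prescribed time, and deduce Theorem 2.1 in Section 6.

Section 7 proves Theorem 2.2 from the fact that $\mathcal B-\mathrm{Id}$ maps $A^p(D)$ into the reachable space $\mathcal H$. Section 8 proves Theorem 2.3 by steering the system near a steady state with a complex pole. The two appendices contain the complex-analytic estimates used in those sections.

## 3. Some background on boundary inputs

Fix $0<\varepsilon<1/(40m)$. When $A^p(D)$ is under consideration, we also take $2\varepsilon p<1$.

### 3.1. The linear equation

Hats denote the Fourier transform in time. Set
$$
\langle\tau\rangle=(1+\tau^2)^{1/2},\qquad \kappa(\tau)=\sqrt{|\tau|/2},\qquad \nu=\sqrt{1+i\tau},
$$
so that $\operatorname{Re}\nu\geq\max(1,\kappa,|\operatorname{Im}\nu|)$.

Let $\xi=(\xi^+,\xi^-)$ be a compactly supported distribution. The causal solution of $z_t=z_{xx}-z$ with Neumann input $\xi$ is given by
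$$
\widehat{\Psi[\xi]}(\tau,s)=\sum_\pm\frac{\cosh(\nu(\ell\pm s))}{\nu\sinh(2\ell\nu)}\,\hat\xi^\pm(\tau).\tag{3.1}
$$
For $s\in D$, both multipliers are bounded by $C\langle\tau\rangle^{-1/2}e^{-\rho(s)\kappa(\tau)}$.

The causal solution of the undamped equation is $\Phi[\xi]=e^t\Psi[e^{-t}\xi]$. In particular $\psi=\Phi[\dot W]$. Let $(e_n)_{n\geq0}$ be the orthonormal Neumann eigenfunctions, and put $b_n=(e_n(\ell),e_n(-\ell))$. The coefficients of $z=\Phi[\xi]$ satisfy
$$
\dot z_n+n^2z_n=b_n\cdot\xi\qquad(n\geq0).\tag{3.2}
$$

**Lemma 3.1.** *If $h\in H^{-\varepsilon}(\mathbb R;\mathbb R^2)$ is supported in a fixed compact set, then, locally uniformly in $t$,*
$$
|\Phi[h](t,s)|\leq C\rho(s)^{-2\varepsilon}\|h\|_{H^{-\varepsilon}},
$$
*and $\Phi[h]$ is continuous in time with values in $A^p(D)\cap L^2(I)$. Moreover, $\psi$ almost surely has continuous paths in $A^p(D)$.*

*Proof.* We have $\int\langle\tau\rangle^{2\varepsilon-1}e^{-2\rho\kappa}\,d\tau\leq C\rho^{-4\varepsilon}$. The assertions about $\Phi[h]$ follow by Cauchy–Schwarz and dominated convergence. The same integral and Itô's isometry give
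$$
\mathbb E\,|e^{-t}\psi(t,s)-e^{-t'}\psi(t',s)|^2\leq C|t-t'|^{2\varepsilon}\rho(s)^{-4\varepsilon}.
$$
By Gaussian moment bounds and Minkowski's inequality, the $r$-th moment of the $L^p(D)$ norm of this increment is $O(|t-t'|^{\varepsilon r})$ for every $r\geq p$. Kolmogorov's criterion concludes the proof. ∎

We use two known facts, valid for every $T>0$.

* **Null controllability** [FR]. There is a bounded operator $L:L^2(I)\to L^2((0,T);\mathbb R^2)$ such that $\Phi[Ly](T)$ equals the free Neumann evolution of $y$ at time $T$.
* **The reachable space** [HO], recalled in [MRT, Section 3]. The range of $k\mapsto\Phi[k](T)$ on $L^2(0,T)^2$ is $\mathcal H$.

Thus $\mathcal H$ is the Cameron–Martin space of the law of $\psi(T)$. For $T'>T$, the variable $\psi(T')$ is the sum of a copy of $\psi(T)$ and an independent element of $\mathcal H$. By the Cameron–Martin theorem, the laws of $\psi(T)$, $T>0$, are all equivalent to $\gamma$.

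### 3.2. The nonlinear equation

For a given horizon $T_1$, let $\mathcal W$ be the closure in $C^{(1-\varepsilon)/2}([0,T_1];\mathbb R^2)$ of the smooth functions vanishing at $0$. Its elements are extended by constants outside $[0,T_1]$. This separable space contains almost every Brownian path, and every $H^1$ path starting at $0$.

Lemma 4.2 below shows that $W\mapsto\Psi[\dot W]$ is bounded from $\mathcal W$ to $C_b(\mathbb R;X)$. Put $f_1(u)=f(u)+u$. A solution of (1.1) is a function $u=\Psi[\dot W]+v$, where $v$ is continuous with values in $X$ and is a mild solution of
$$
v_t=v_{xx}-v+f_1(u),\qquad v_x(t,\pm\ell)=0,\qquad v(0)=u_0 .
$$
The map $f_1:X\to L^2(I)$ is Lipschitz on bounded sets. Standard theory [He] therefore gives a unique maximal solution, depending continuously on $(u_0,W)\in X\times\mathcal W$. For Brownian $W$ it is a Markov process killed at $T^*$.

For $t>0$, solutions are smooth in the interior and real analytic in $x$ [Fr]. When $W=0$ they are also analytic in $t>0$ with values in $H^1(I)$ [He, Section 3.4].

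We need the following standard form of local controllability to trajectories.

**Lemma 3.2.** *Given $M,t_1>0$, there is $\eta>0$ with the following property. Suppose that $u$ is a solution with input $\dot W$ and $\sup_{[0,t_1]}\|u\|_X\leq M$, and that $\|y_0-u(0)\|_X\leq\eta$. Then there is $k$ with $\|k\|_{L^2(0,t_1)}\leq1$ such that the solution $y$ starting from $y_0$ with input $\dot W+k$ satisfies $\sup_{[0,t_1]}\|y-u\|_X\leq1$ and $y(t_1)=u(t_1)$.*

*Proof.* The difference $w=y-u$ must solve $w_t=w_{xx}+V_ww$ with Neumann input $k$, where $V_w=\int_0^1f'(u+\theta w)\,d\theta$. Taking $k=0$ on $(0,t_1/2)$ gives $\|w(t_1/2)\|_{H^1}\leq C\eta$. Extend this state to $H_0^1(2I)$, and extend potentials by zero.

For $\bar w$ in the unit ball of $C([t_1/2,t_1]\times\bar I)$, the potentials $V_{\bar w}$ are bounded in $L^\infty_tL^2_x$. In one dimension, the Dirichlet heat equation with such a potential is null controllable from any subinterval, at a cost bounded in terms of this norm [DZZ]. Choose the subinterval in $2I\setminus\bar I$.

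The controlled solutions are $O(\eta)$ in $H^1_tL^2_x\cap L^2_tH^2_x$, which embeds compactly in the continuous functions. For small $\eta$, Kakutani's theorem gives a controlled solution with $w=\bar w$ on $\bar I$, as in [FZ]. Its Neumann traces at $\pm\ell$ define $k$. ∎

## 4. A Gevrey estimate with the exact radius

For a function $a$ of time, $0<r\leq\ell$ and $J\in[0,\infty]$, define
$$
\|a\|_{\sigma,r,J}^2=\int\langle\tau\rangle^{2\sigma}e^{2\min(r\kappa(\tau),J)}|\hat a(\tau)|^2\,d\tau .
$$
We omit $J$ when $J=\infty$. Constants in this section do not depend on $r$, $J$ or $x$.

The exponent is subadditive in $\tau$, so the usual Sobolev product estimate gives
$$
\|ab\|_{\sigma,r,J}\leq C\|a\|_{\sigma,r,J}\|b\|_{5/8,r,J}\qquad(|\sigma|\leq5/8).\tag{4.1}
$$

Choose $0\le\vartheta\in C_c^\infty(-1,1)$ with $\sum_{q\in\mathbb Z}\vartheta(\cdot-q)=1$. Let $\Box_q$ be the Fourier multiplier $\vartheta(r^2\tau-q)$, and set
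$$
[a]_r=\sum_{q\in\mathbb Z}e^{\frac35\kappa(q)}\|\Box_qa\|_{L^\infty}.
$$
On the support of this multiplier, $|r\kappa(\tau)-\kappa(q)|\leq1$. Hence
$$
\|a\|_{L^\infty}\leq[a]_r\leq C\int e^{\frac35r\kappa}|\hat a|\,d\tau\leq C\|a\|_{5/8,\,3r/5}.\tag{4.2}
$$

In the next estimate only one factor carries the full exponential weight.

**Lemma 4.1.** *For $1\leq j\leq m$,*
$$
\|a^j\|_{-\varepsilon,r,J}\leq Cr^{-2\varepsilon}\|a\|_{-\varepsilon,r,J}\,[a]_r^{\,j-1}.
$$

*Proof.* Put $w(q)=\langle q\rangle^{-\varepsilon}e^{\min(\kappa(q),J)}$. On the $q$-th block we have $c\langle q\rangle\leq\langle\tau\rangle\leq Cr^{-2}\langle q\rangle$. Therefore
$$
c\|a\|_{-\varepsilon,r,J}\leq\Big(\sum_qw(q)^2\|\Box_qa\|_{L^2}^2\Big)^{1/2}\leq Cr^{-2\varepsilon}\|a\|_{-\varepsilon,r,J}.
$$

The term $\Box_q(\Box_{q_1}a\cdots\Box_{q_j}a)$ vanishes unless $|q-\sum q_i|\leq j+1$. By symmetry, assume that $|q_1|$ is the largest of the $|q_i|$. Concavity of the square root gives
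$$
\kappa\Big(\sum_i|q_i|\Big)\leq\kappa(q_1)+\frac12\sum_{i\geq2}\kappa(q_i).
$$
With Peetre's inequality, this yields $w(q)\leq Cw(q_1)\prod_{i\geq2}e^{\frac35\kappa(q_i)}$. Estimate the first factor in $L^2$ and the others in $L^\infty$, and apply Young's inequality on $\mathbb Z$. ∎

**Lemma 4.2.** *For $W\in\mathcal W$, $x\in I$ and $0<r\leq\rho(x)$, the function $a=\Psi[\dot W](\cdot,x)$ satisfies*
$$
\|a\|_{-\varepsilon,r}+r^{2\varepsilon}[a]_r\leq C\|W\|_{\mathcal W}.
$$

*Proof.* The distribution $\dot W$ has compact support and Hölder–Besov regularity $-(1+\varepsilon)/2$. Hence $\zeta=(1+\partial_t)^{-1/2-\varepsilon}\dot W$ lies in $L^2\cap L^\infty$, with norm at most $C\|W\|_{\mathcal W}$.

By (3.1), $\hat a=\sum_\pm N_\pm\hat\zeta^\pm$, where
$$
N_\pm=\nu^{2\varepsilon}\,\frac{e^{-\nu(\ell\mp x)}+e^{-\nu(3\ell\pm x)}}{1-e^{-4\ell\nu}}.
$$
The bound $|N_\pm|\leq C\langle\tau\rangle^\varepsilon e^{-r\kappa}$ gives the first estimate.

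Differentiation gives $|\partial_\tau N_\pm|\leq C\langle\tau\rangle^{\varepsilon-1}e^{-\frac45r\kappa}$. Thus $n(\sigma)=N_\pm(\sigma/r^2)$ satisfies
$$
|n(\sigma)|\leq Cr^{-2\varepsilon}\langle\sigma\rangle^{\varepsilon}e^{-\frac45\kappa(\sigma)},\qquad
|n'(\sigma)|\leq Cr^{-2\varepsilon}|\sigma|^{\varepsilon-1}e^{-\frac45\kappa(\sigma)}.
$$
It follows that the $W^{1,1+\varepsilon}$ norm of $\vartheta(\cdot-q)n$ is at most $Cr^{-2\varepsilon}\langle q\rangle^\varepsilon e^{-\frac45\kappa(q)}$. By the Hausdorff–Young and Hölder inequalities, this norm controls the $L^1$ norm of the associated convolution kernel. Use $\zeta\in L^\infty$ and sum over $q$. ∎

In particular $|\Psi[\dot W](t,x)|\leq C\rho(x)^{-2\varepsilon}\|W\|_{\mathcal W}$, which justifies the assertion made in Section 3.2.

Let $K$ be the causal inverse of $\partial_t+1-\partial_x^2$ on $\mathbb R\times I$ with homogeneous Neumann conditions. We abbreviate $u(\cdot,x)$ to $u(x)$.

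**Proposition 4.3.** *Suppose that*
$$
u=\Psi[\dot W]+KF,\qquad F=\chi(t)f_1(u)+S,
$$
*and that*
$$
\|W\|_{\mathcal W}+\|\chi\|_{5/8,\ell}+\int_I\|S(x)\|^2_{0,\ell}\,dx+\|F\|_{L^2(\mathbb R\times I)}\leq M.
$$
*Then*
$$
\sup_{x\in I}\|u(x)\|_{-\varepsilon,\rho(x)}+\int_I\|F(x)\|^2_{-\varepsilon,\rho(x)}\,dx\leq C(M).
$$

*Proof.* **Step 1: linear estimates.** At frequency $\tau$, the kernel of $K$ is
$$
\frac{\cosh(\nu(\ell+\min(x,y)))\cosh(\nu(\ell-\max(x,y)))}{\nu\sinh(2\ell\nu)} .
$$
Its modulus is at most $C\langle\tau\rangle^{-1/2}e^{-|x-y|\operatorname{Re}\nu}$. Put $v=KF$. Since $|\rho(x)-\rho(y)|\leq|x-y|$, Cauchy–Schwarz in $y$ gives
$$
\sup_x\|v(x)\|^2_{\sigma-\varepsilon,\theta\rho(x),J}\leq C\int_I\|F(y)\|^2_{-\varepsilon,\theta\rho(y),J}\,dy .\tag{4.3}
$$
This holds with $\sigma=1/2$ when $\theta\leq1$. It holds with $\sigma=3/4$ when $\theta\leq3/5$, because then $\int_I e^{-2(1-\theta)|x-y|\operatorname{Re}\nu}dy\leq C\langle\tau\rangle^{-1/2}$. The same computation without weights gives $\sup_x\|v(x)\|_{H^{3/4}}\leq C_0$, where $C_0=C_0(M)\geq1$.

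**Step 2: a small radius.** For $\theta\leq3/5$ and finite $J$, set
$$
A(J)=\sup_x\|v(x)\|_{5/8,\theta\rho(x),J}.
$$
This is finite and continuous in $J$, and $A(0)\leq C_0$.

By Lemmas 4.1 and 4.2,
$$
\|\Psi[\dot W](x)^j\|_{-\varepsilon,\rho(x)}\leq C\rho(x)^{-2m\varepsilon}\qquad(1\le j\leq m),
$$
and the right side lies in $L^2(I)$. Expand $f_1(\Psi[\dot W]+v)$ and use (4.1). Applying (4.3) to the frequencies $|\tau|>\Lambda$, we obtain
$$
A(J)\leq C_0e^{\theta\ell\kappa(\Lambda)}+C\Lambda^{\varepsilon-1/8}(1+A(J))^m ,
$$
with $C$ independent of $\theta$.

Choose $\Lambda$ so that $C\Lambda^{\varepsilon-1/8}(1+4C_0)^m\leq C_0$. Then choose $\theta=(3/5)^N$, $N\geq1$, so that $e^{\theta\ell\kappa(\Lambda)}\leq2$. Now $A(J)\leq4C_0$ implies $A(J)\leq3C_0$. By continuity and monotone convergence,
$$
\sup_x\|v(x)\|_{5/8,\theta\rho(x)}\leq C(M).\tag{4.4}
$$

**Step 3: increasing the radius.** Suppose that (4.4) holds for some $\theta\leq3/5$, and put $\theta'=5\theta/3$. By (4.2) and Lemma 4.2,
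$$
[u(x)]_{\theta'\rho(x)}\leq C\rho(x)^{-2\varepsilon}.
$$
Let $B(J)=\sup_x\|u(x)\|_{-\varepsilon,\theta'\rho(x),J}$, which is finite for finite $J$. Lemma 4.1 gives a bound that is linear in $B(J)$:
$$
\|F(x)\|_{-\varepsilon,\theta'\rho(x),J}\leq\|S(x)\|_{0,\ell}+C\rho(x)^{-2m\varepsilon}(1+B(J)).\tag{4.5}
$$
Lemma 4.2 and (4.3) with $\sigma=1/2$ now give
$$
B(J)\leq C+C_0e^{\ell\kappa(\Lambda)}+C\Lambda^{-1/2}(1+B(J)).
$$
For large $\Lambda$ this bounds $B(J)$ independently of $J$. Hence $B(\infty)\le C(M)$, and (4.5) holds with $J=\infty$.

If $\theta'=1$, the proposition is proved. Otherwise $\theta'\leq3/5$, and (4.3) with $\sigma=3/4$ gives (4.4) for $\theta'$. We reach $\theta'=1$ after $N$ steps. ∎

## 5. From the nonlinear equation to a linear control system

The results in this section are deterministic.

**Proposition 5.1.** *Let $(u_0,W)\in X\times\mathcal W$, and suppose that the solution exists on $[0,T_1]$. Then*
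$$
z(t)=\mathcal Bu(t)-\Phi[\dot W](t)
$$
*is continuous from $(0,T_1)$ to $A^p(D)\cap L^2(I)$. Its coefficients satisfy (3.2) with a unique input $h\in H^{-\varepsilon}_{\rm loc}((0,T_1);\mathbb R^2)$. For each $T\in(0,T_1)$, the element $z(T)\in A^p(D)$ depends continuously on $W$.*

*Proof.* Fix $0<t_1<t_2<T_1$.

**Step 1: extension to the whole time axis.** Let $y$ be the solution starting from $u_0$ with zero input. For small $\delta>0$, it exists on $[0,2\delta]$ and $y(\delta)$ is close to $u_0$. Lemma 3.2 then gives a trajectory that starts from $y(\delta)$ and joins $u$ at time $t_1$. It is driven by $\widetilde W=W+\int_0^\cdot k\in\mathcal W$, where $k$ is supported in $[0,t_1]$.

We use cutoffs of Gevrey order $3/2$ with values in $[0,1]$. Let $\chi_0$ vanish for $t\leq-2\delta/3$ and equal $1$ for $t\geq-\delta/3$. Let $\chi$ have compact support, equal $1$ on $[-\delta,t_2]$, and vanish for $t\geq t_2+\delta'$. Define $\tilde u$ as follows:

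* for $t\leq0$, it equals $\chi_0(t)y(t+\delta)$;
* on $[0,t_1]$, it is the controlled trajectory;
* on $[t_1,t_2]$, it equals $u$;
* for $t\geq t_2$, it solves the equation with $f_1$ replaced by $\chi f_1$.

We take $\delta'$ smaller than the local existence time at $t_2$, so that $\tilde u$ is global. Then $\tilde u=\Psi[\partial_t\widetilde W]+KF$ with $F=\chi f_1(\tilde u)+S$. Here $S=0$ for $t\geq-\delta/3$, while for $t<0$,
$$
S=\chi_0'y+\chi_0f_1(y)-\chi f_1(\chi_0y),
$$
with $y$ evaluated at $t+\delta$.

Since $y$ is analytic in time, $S$ is a compactly supported Gevrey function of order $3/2$ with values in $H^1(I)$. The Fourier transforms of $S$ and $\chi$ are therefore $O(e^{-c|\tau|^{2/3}})$, and Proposition 4.3 applies. It shows that $Q=\tilde u_t-\tilde u_{xx}=F-\tilde u$ satisfies
$$
\int_I\|Q(x)\|^2_{-\varepsilon,\rho(x)}\,dx<\infty.\tag{5.1}
$$

**Step 2: solving sideways.** Define
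$$
\hat R(\tau,x)=\int_0^x\frac{\sinh((x-x')\sqrt{i\tau})}{\sqrt{i\tau}}\,\hat Q(\tau,x')\,dx' .
$$
We have $|\operatorname{Re}\sqrt{i\tau}|=\kappa(\tau)$, and $|x-x'|\leq\rho(x')$ when $x'$ lies between $0$ and $x$. So (5.1) gives
$$
R\in L^2(\mathbb R\times I)\cap C^1(\bar I;H^{-\varepsilon}(\mathbb R)).
$$
This is the point where the exact radius is needed. Set $h^\pm=\pm R_x(\cdot,\pm\ell)\in H^{-\varepsilon}(\mathbb R)$.

Since $R_{xx}-R_t=Q$, the function $g=\tilde u+R$ solves the heat equation on $\mathbb R\times I$. It is therefore smooth, and analytic in $x$. Both $R$ and $R_x$ vanish at $x=0$. For $t\in(t_1,t_2)$ it follows that
$$
\partial_x^{2n}g(t,0)=\partial_t^nu(t,0),\qquad\partial_x^{2n+1}g(t,0)=\partial_t^nu_x(t,0).
$$
Thus $g(t)=\mathcal Bu(t)$.

Integration by parts gives $\dot R_n+n^2R_n=b_n\cdot h-Q_n$. Hence $z=g-\Phi[\dot W]$ satisfies (3.2) on $(t_1,t_2)$ with input $h$. The vectors $b_0$ and $b_1$ are linearly independent, so $z$ determines $h$ locally in time. In particular, the inputs obtained for different choices of $t_1,t_2$ agree.

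**Step 3: holomorphic extension and continuity.** Let $\chi_1\in C_c^\infty(\mathbb R)$ equal $1$ on $[t_1,t_2]$. On $(t_1,t_2)\times I$, the function $z-\Phi[\chi_1h]$ is square integrable and satisfies (3.2) with zero input. Its coefficients are $O(e^{-cn^2})$ locally uniformly in time, so it is entire in the space variable. Lemma 3.1 now gives the continuity in time and the bound
$$
|z(T,s)|\leq C\rho(s)^{-2\varepsilon}\qquad(t_1<T<t_2,\ s\in D).
$$

For fixed $T$, all the preceding bounds are uniform when $W$ varies in a small ball. By interior regularity, each Taylor coefficient of $z(T)$ depends continuously on $W$. Vitali's theorem and dominated convergence give continuity in $A^p(D)$. ∎

The next lemma constructs the filter. It is an input that has exactly the same later effect as an impulse, with a frequency bound that is only polynomial in its duration.

**Lemma 5.2.** *For each $\delta\in(0,1)$ there is a real $\varphi_\delta\in L^1(\mathbb R)$, supported in $[0,\delta]$, such that*
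$$
\int e^{n^2t}\varphi_\delta(t)\,dt=1\quad(n\geq0),\qquad
\|\varphi_\delta*h\|_{L^2}\leq C\delta^{-10\varepsilon}\|h\|_{H^{-\varepsilon}} .
$$

*Proof.* Set
$$
d_n=\frac{\delta}{3(n+1)^{3/2}},\qquad M_n=\frac{2\log(n+2)}{d_n},\qquad \omega_n(t)=c_nM_ne^{-M_nt}\mathbf 1_{[0,d_n]}(t),
$$
where $c_n>0$ is chosen so that $\int e^{n^2t}\omega_n=1$. Then $\sum d_n<\delta$ and $c_n\leq(1-(n+2)^{-2})^{-1}\leq4/3$.

Restricting the normalizing integral to $[d_n/2,d_n]$ gives
$$
c_nM_n\leq2(n+2)^2d_n^{-1}e^{-n^2d_n/2}\leq C\delta^{-1}(n+1)^{7/2}e^{-c\delta\sqrt n}.
$$
Consequently $\sum c_nM_n\leq C\delta^{-10}$ and $\sum\|\omega_n\|_{L^1}<\infty$.

Next,
$$
\hat\omega_n(\tau)=\frac{c_nM_n}{M_n+i\tau}\big(1-(n+2)^{-2}e^{-i\tau d_n}\big).
$$
Since $0<c_n<2$, we have $|1-c_nM_n/(M_n+i\tau)|\leq1$. Therefore
$$
|1-\hat\omega_n|\leq1+\tfrac43(n+2)^{-2},\qquad|\hat\omega_n|\leq2c_nM_n/|\tau| .\tag{5.2}
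$$

Write $\boldsymbol\delta$ for the Dirac mass at $0$. The infinite convolution of the measures $\boldsymbol\delta-\omega_n$ converges in total variation to $\boldsymbol\delta-\varphi_\delta$, where $\varphi_\delta\in L^1$ is supported in $[0,\delta]$. It annihilates $e^{n^2t}$, because its $n$-th factor does.

By (5.2), the partial products of $\prod(1-\hat\omega_n)$ are bounded by an absolute constant. Telescoping gives
$$
|\hat\varphi_\delta(\tau)|\leq C\min(1,\delta^{-10}/|\tau|)\leq C\delta^{-10\varepsilon}\langle\tau\rangle^{-\varepsilon}.\qquad∎
$$

## 6. Proof of Theorem 2.1

The first assertion follows from Proposition 5.1 and Lemma 3.1, since $\mathcal Bu=\psi+z$.

The process $z$ is adapted. The equations (3.2) for $n=0,1$ express $h$ in terms of $\dot z_0$ and $\dot z_1+z_1$, so $h$ is adapted as a distribution. We first prove the second assertion for almost every $T$.

**Step 1: decomposition near the final time.** Choose $\chi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\chi(2^j\cdot)=1$ on $(0,\infty)$. Given $T$, choose $j_0\geq0$ with $2^{1-j_0}<T$, and set
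$$
h_j=\chi(2^j(T-\cdot))\,h\qquad(j\geq j_0).
$$
For any $\tilde h\in H^{-\varepsilon}(\mathbb R)$, Plancherel's theorem in $T$ and Peetre's inequality give
$$
\int_{\mathbb R}\|\chi(2^j(T-\cdot))\tilde h\|^2_{H^{-\varepsilon}}\,dT\leq C\|\chi(2^j\cdot)\|_{H^\varepsilon}^2\|\tilde h\|_{H^{-\varepsilon}}^2\leq C2^{-j(1-2\varepsilon)}\|\tilde h\|^2_{H^{-\varepsilon}}.
$$
Apply this to localizations of $h$, and use Fubini's theorem. For almost every $T$ we obtain
$$
\sum_j2^{j/2}\|h_j\|^2_{H^{-\varepsilon}}<\infty\quad\text{almost surely on }\{T<T^*\}.\tag{6.1}
$$
Fix such a $T$.

**Step 2: an adapted square integrable input with the same effect.** Let $k_j=\varphi_{2^{-j-1}}*h_j$. The convolution is causal, so $k_j$ is adapted and locally square integrable before $T^*$.

On $\{T<T^*\}$, the function $k_j$ is supported in $(0,T)$. By (3.2) and Lemma 5.2,
$$
\Phi[k_j](T)=\Phi[h_j](T),\qquad\|k_j\|_{L^2}\leq C2^{10\varepsilon j}\|h_j\|_{H^{-\varepsilon}}.
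$$
Since $10\varepsilon<1/4$, (6.1) shows that on this event $\sum h_j$ converges in $H^{-\varepsilon}$ and $\sum k_j$ converges in $L^2$.

Put $t_0=T-2^{-j_0}$. On $(t_0,T)$ we have $\sum h_j=h$, so the adapted process $z-\Phi[\sum h_j]$ evolves freely there. Apply the null controllability operator to its value at $t_0$. This gives an input $k^0\in L^2(t_0,T)$, determined at time $t_0$, which produces the same state at time $T$.

The input $k=k^0+\sum_jk_j$ is defined and progressively measurable on $[0,T\wedge T^*)$. Almost surely on $\{T<T^*\}$,
$$
\int_0^T|k|^2\,dt<\infty,\qquad\mathcal Bu(T)=\Phi[\dot W+k](T).\tag{6.2}
$$

**Step 3: change of measure.** Let $k^{(N)}$ be $k$ set to zero after $T^*$ and after the first time at which $\int_0^t|k|^2=N$. By Girsanov's theorem, the law of $W+\int_0^\cdot k^{(N)}$ is absolutely continuous with respect to Wiener measure. The law of $\Phi[\dot W+k^{(N)}](T)$ is therefore absolutely continuous with respect to $\gamma$.

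By (6.2), the events $\{T<T^*,\ k=k^{(N)}\}$ exhaust $\{T<T^*\}$ up to a null set. This proves the second assertion for almost every $T$.

**Step 4: all times.** Let $\mathcal A\subset X$ be the Borel set of functions that are analytic on $I$. The map $\mathcal B$ is Borel and injective on $\mathcal A$, so it sends Borel sets to Borel sets. Thus
$$
\tilde\gamma(E)=\gamma(\mathcal B(E\cap\mathcal A))
$$
defines a finite measure on $X$.

Let $P_t$ be the killed transition semigroup, and let $\mu_t=P_t(u_0,\cdot)$. We have proved that $\mu_t\ll\tilde\gamma$ for almost every $t$. Hence
$$
\bar\mu=\int_0^\infty e^{-t}\mu_t\,dt\ll\tilde\gamma .
$$
The set where $d\bar\mu/d\tilde\gamma=0$ is $\mu_t$-null for almost every $t$. Therefore $\mu_t\ll\bar\mu$ for almost every $t$.

Given any $T>0$, choose such a $t<T$. Then
$$
\mu_T=\mu_tP_{T-t}\ll\bar\mu P_{T-t}\leq e^{T-t}\bar\mu\ll\tilde\gamma .
$$
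This proves the second assertion. The third follows from $\mu=\int P_1(u_0,\cdot)\,\mu(du_0)$. ∎

## 7. Proof of Theorem 2.2

The main ingredient is the following result, proved in Appendix I.

**Proposition 7.1.** *For $p>4m$, the map $\mathcal B-\mathrm{Id}$ is holomorphic from $A^p(D)$ to $\mathcal H$.*

We also use a special case of Ramer's theorem [Ra]; see also [Bo, Chapter 6].

*Let $(E,H,\gamma)$ be an abstract Wiener space, and let $N:E\to H$ be of class $C^1$. Suppose that $\mathrm{Id}+N$ is a homeomorphism onto an open subset of $E$, and that $\mathrm{Id}+DN(a)$ is invertible on $H$ for every $a\in E$. Then $\mathrm{Id}+N$ and its inverse preserve $\gamma$-null sets.*

The Hilbert–Schmidt hypothesis of that theorem is automatic here, because restriction to $H$ maps $\mathcal L(E,H)$ continuously into the Hilbert–Schmidt operators.

*Proof of Theorem 2.2.* Take for $E$ and $H$ the real subspaces of $A^p(D)$ and $\mathcal H$. By Section 3.1 and the density of polynomials, $(E,H,\gamma)$ is an abstract Wiener space. In particular, the embedding $H\subset E$ is compact.

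The map $\mathcal B$ and its derivatives are injective, because they act triangularly on Taylor coefficients. By Proposition 7.1 and the Fredholm alternative, $D\mathcal B(a)$ is invertible on $E$ and on $H$. Thus
$$
\mathcal B\text{ is a diffeomorphism of }E\text{ onto an open subset of }E.\tag{7.1}
$$

Let $Z\subset E$ be a $\gamma$-null Borel set. Ramer's theorem gives $\gamma(\mathcal BZ)=0$, and Theorem 2.1 then gives $\mu(Z)=0$. So the restriction of $\mu$ to $E$ is absolutely continuous. Its restriction to the complement is singular, since $\gamma(E)=1$. ∎

## 8. Proof of Theorem 2.3

Let $f(u)=\lambda(u-u^3)$ and $\beta=\sqrt{\lambda/2}$. The steady state $\phi_*(s)=\tanh(\beta s)$ has a pole at $s_*=i\pi/(2\beta)$, although $\mathcal B\phi_*(s)=\beta s$ is entire. Appendix II shows that nearby states also fail to be holomorphic.

**Lemma 8.1.** *If $\lambda>4\pi^2$, there is $\eta>0$ such that no $a\in\operatorname{Hol}(D)$ satisfies $\|\mathcal Ba-\mathcal B\phi_*\|_{A^p(D)}<\eta$.*

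*Proof of Theorem 2.3.* **Step 1: existence.** Write $\Psi=\Psi[\dot W]$ and $v=u-\Psi$. Testing the equation with $v^5$ gives
$$
\frac d{dt}\|v\|_{L^6}^6\leq-\|v\|^6_{L^6}+C(1+\|\Psi\|^8_{L^8}).
$$
The damped Gaussian process $\Psi(t)$ has bounded moments in $L^8$ and converges in law. Hence solutions are global, and $\mathbb E\|f_1(u(t))\|_{L^2}^2$ is bounded. Duhamel's formula bounds $\mathbb E\|v(t)\|_{H^1}$ for $t\geq1$. The laws of $u(t)$, $t\geq1$, are therefore tight in $X$, and the Krylov–Bogolyubov theorem gives an invariant measure.

**Step 2: reaching steady states.** We move along a connected family of steady states, an idea used in [CT]. Let $\mathcal S$ consist of the restrictions to $I$ of the solutions of $\phi''+f(\phi)=0$ on $\mathbb R$ with $|\phi|\leq1$. Their Cauchy data form the set
$$
\{(a,b):|a|\leq1,\ |b|\leq\beta(1-a^2)\}.
$$
Thus $\mathcal S$ is compact and connected, and it contains $0$ and $\phi_*$. Each of its elements is a trajectory with constant input.

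With zero input the equation is a gradient flow with precompact orbits, so every solution comes arbitrarily close to a Neumann equilibrium. Such an equilibrium belongs to $\mathcal S$, by reflection and the maximum principle. Finitely many applications of Lemma 3.2 now show the following. For every $u_0\in X$, every $\phi\in\mathcal S$ and all sufficiently large $T$, there is $W_*\in H^1$ whose solution satisfies $u(T)=\phi$.

**Step 3: positive probability.** Take $T_1=T+1$. The Gaussian vector $(W,\psi(T))$ in $\mathcal W\times A^p(D)$ has the Cameron–Martin element $(W_*,\Phi[\dot W_*](T))$ in its support. By the continuity assertion of Proposition 5.1,
$$
\mathbb P\big(\|\mathcal Bu(T)-\mathcal B\phi\|_{A^p}<\eta\big)>0\qquad(\eta>0).
$$
An invariant measure satisfies $\mu=\sum_{n\geq1}2^{-n}\mu P_n$. Therefore
$$
\mu\big(\|\mathcal Ba-\mathcal B\phi\|_{A^p}<\eta\big)>0\qquad(\phi\in\mathcal S,\ \eta>0).
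$$

Taking $\phi=0$ and using (7.1) gives $\mu(A^p(D))>0$. Taking $\phi=\phi_*$ and using Lemma 8.1 gives $\mu(\operatorname{Hol}(D))<1$.

By Theorem 2.2, $\mu$ is not singular with respect to $\gamma$. Finally, every Gaussian measure on $X$ gives the Borel linear subspace $A^p(D)$ mass $0$ or $1$ [Bo, Section 2.5]. So $\mu$ is absolutely continuous with respect to none of them. ∎

## Appendix I: The transform $\mathcal B$ on Bergman spaces

For a polynomial $y(t)=\sum y_nt^n/n!$, set
$$
\check y(r)=\sum_n y_n\frac{r^{2n}}{(2n)!},\qquad\|y\|_r=|\check y(0)|+\int_0^r|\check y'(r')|\,dr' .
$$

**Lemma I.1.** *For polynomials $y$ and $w$,*
$$
\|yw\|_r\leq\|y\|_r\|w\|_{r/\sqrt2}+\|y\|_{r/\sqrt2}\|w\|_r .
$$

*Proof.* Regard $d\check y$ as a measure on $[0,\infty)$ with an atom $\check y(0)$ at $0$. Then $\|y\|_r$ is its total variation on $[0,r]$. If $Z$ is a standard Gaussian variable, its moments give
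$$
y(t)=\mathbb E\,\check y(\sqrt{2t}\,|Z|)=\int\operatorname{erfc}\Big(\frac r{2\sqrt t}\Big)\,d\check y(r).\tag{I.1}
$$
By uniqueness for the Laplace transform, this representation is unique among measures of polynomial growth.

For $a,b\geq0$, not both zero, define the positive measure
$$
\pi_{a,b}=\frac2\pi\int_0^{\pi/2}\Big(\frac a{r_1}\boldsymbol\delta_{r_1}+\frac b{r_2}\boldsymbol\delta_{r_2}\Big)d\theta,\qquad r_1^2=a^2+\frac{b^2}{\sin^2\theta},\quad r_2^2=b^2+\frac{a^2}{\sin^2\theta}.
$$
Let $\pi_{0,0}=\boldsymbol\delta_0$. Craig's formula [Cr] states that $\operatorname{erfc}x=\frac2\pi\int_0^{\pi/2}e^{-x^2/\sin^2\theta}d\theta$ for $x\ge0$. It implies
$$
\operatorname{erfc}(ax)\operatorname{erfc}(bx)=\int\operatorname{erfc}(rx)\,\pi_{a,b}(dr)\qquad(x>0).
$$
Indeed, for $(a,b)\neq(0,0)$ the two sides have the same derivative and vanish at infinity. Letting $x\to0$ shows that $\pi_{a,b}$ is a probability measure. It is supported in $[\sqrt{a^2+b^2},\infty)$.

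By (I.1), the measure representing $yw$ is $\iint\pi_{a,b}\,d\check y(a)\,d\check w(b)$. Only pairs with $a^2+b^2\leq r^2$ contribute on $[0,r]$, and these satisfy $\min(a,b)\leq r/\sqrt2$. ∎

By induction on the degree, Lemma I.1 gives
$$
\|f(y)\|_r\leq C(1+\|y\|_{r/\sqrt2})^{m-1}(1+\|y\|_r).\tag{I.2}
$$

*Proof of Proposition 7.1.* Put $\varsigma=2/p$, so that $m\varsigma<1/2$. First let $a$ be a polynomial with $\|a\|_{A^p}\leq M$. Then $|a|\leq C\rho^{-\varsigma}$ and $|a'|\leq C\rho^{-1-\varsigma}$. Constants below depend only on $M$, $p$ and $f$.

**Step 1: an iteration.** Define polynomials in $(t,s)$ by $\mathsf a^0=0$ and
$$
(\partial_t-\partial_s^2)\mathsf a^{j+1}=f(\mathsf a^j),\qquad\mathsf a^{j+1}(0,\cdot)=a .
$$
The polynomial $\mathsf a^j$ agrees with the solution of (2.1) modulo $t^j$. Let $g_j$ be obtained from $\mathsf a^j$ by the formula defining $\mathcal B$. Each Taylor coefficient of $g_j$ eventually equals the corresponding coefficient of $\mathcal Ba$. We claim that
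$$
|g_j'(s)-a'(s)|\leq C\rho(s)^{-m\varsigma}\qquad(s\in D,\ j\geq1).\tag{I.3}
$$

Fix $b\in\partial D$, and replace $(t,s)$ by $(b^2t,bx)$. This replaces $f$ by $b^2f$, and $\rho(bx)=\ell(1-|x|)$ for real $x$. It therefore suffices to work on $(-1,1)$ with the bounds
$$
|a(x)|\leq C(1-|x|)^{-\varsigma},\qquad|a'(x)|\leq C(1-|x|)^{-1-\varsigma}.
$$

**Step 2: a wave equation.** Let $U^j(x,r)$ and $F^j(x,r)$ be the images of $\mathsf a^j(\cdot,x)$ and $f(\mathsf a^j(\cdot,x))$ under $y\mapsto\check y$. Then $(\partial_r^2-\partial_x^2)U^{j+1}=F^j$, with Cauchy data $(a,0)$. Hence
$$
U^{j+1}(x,r)=\frac{a(x+r)+a(x-r)}2+\frac12\int_0^r\int_{|x'-x|<r-r'}F^j(x',r')\,dx'dr' .\tag{I.4}
$$
Put $d(x,r)=1-|x|-r$, and define
$$
E_j(r)=\sup\big\{d(x,r')^\varsigma\big(1+\|\mathsf a^j(\cdot,x)\|_{r'}\big):0\leq r'\leq r,\ d(x,r')>0\big\}.
$$
By (I.2), wherever $d>0$,
$$
|F^j(x,r)|\leq CE_j(r/\sqrt2)^{m-1}E_j(r)\,d(x,r)^{-m\varsigma}.\tag{I.5}
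$$

In (I.4), the first term contributes at most $Cd(x,r)^{-\varsigma}$ to $\|\mathsf a^{j+1}(\cdot,x)\|_r$. Differentiating the second term in $r$ shows that it contributes at most the same double integral with $|F^j|$ in place of $F^j$. Since $d^{-m\varsigma}$ is integrable in $x'$, uniformly in $r'$, we obtain, with $C_0\ge1$,
$$
E_{j+1}(r)\leq C_0+C\int_0^rE_j(r'/\sqrt2)^{m-1}E_j(r')\,dr'\qquad(0\le r\leq1).
$$

For a small $r_0>0$, induction on $j$ gives $E_j(r_0)\leq2C_0$. Suppose that $\sup_jE_j(r_1)$ is bounded. On $[0,\min(1,\sqrt2r_1)]$ the inequality is then linear, and induction gives $E_j(r)\leq C_0e^{C'r}$. After finitely many steps, $\sup_jE_j(1)\leq C$.

Finally, (I.4) gives
$$
g_{j+1}'(r)=(\partial_r+\partial_x)U^{j+1}(0,r)=a'(r)+\int_0^rF^j(r-r',r')\,dr' .
$$
On this segment $d=1-r$, so (I.5) proves (I.3).

**Step 3: conclusion.** Since $g_j(0)=a(0)$ and $m\varsigma<1/2$, the sequence $g_j-a$ is bounded in $\mathcal H$. Its weak limit is $\mathcal Ba-a$, so $\|\mathcal Ba-a\|_{\mathcal H}\leq C$. The density of polynomials and another weak limit extend this bound to every $a$ with $\|a\|_{A^p}\leq M$.

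Thus $\mathcal B-\mathrm{Id}:A^p(D)\to\mathcal H$ is locally bounded. Each of its Taylor coefficients is a continuous polynomial in $a$, and the Taylor coefficient functionals span a dense subspace of $\mathcal H^*$. The map is therefore weakly holomorphic, and hence holomorphic. ∎

## Appendix II: Persistence of a complex singularity

*Proof of Lemma 8.1.* Let $\Gamma$ be the circle centered at $s_*$ and passing through $0$. It encloses exactly one pole of $\phi_*$, with residue $1/\beta$. It is the union of two half circles starting at $0$, each of length $\pi^2/(2\beta)$. Since $\lambda>4\pi^2$, we can choose $R$ with
$$
\frac{\pi^2}{2\beta}<R<\frac{\ell}{\sqrt2}.
$$
The closed disc $|s|\leq R$ lies in $D$ and contains $\Gamma$.

For a formal series $y=\sum y_nt^n/n!$, put $|y|_r=\sum|y_n|r^{2n}/(2n)!$. This norm is submultiplicative, because $\binom nk\leq\binom{2n}{2k}$. Define
$$
\mathsf C(s)=\sum_{k\ge0}\frac{s^{2k}}{(2k)!}\partial_t^k,\qquad\mathsf S(s)=\sum_{k\ge0}\frac{s^{2k+1}}{(2k+1)!}\partial_t^k .
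$$
The binomial formula gives
$$
|\mathsf C(s)y|_r\leq|y|_{r+|s|},\qquad|\mathsf S(s)y|_r\leq|s|\,|y|_{r+|s|}.\tag{II.1}
$$

Suppose that $a\in\operatorname{Hol}(D)$ and $\|\mathcal Ba-\mathcal B\phi_*\|_{A^p}<\eta$. Let $w=\mathsf a-\phi_*$, with $\mathsf a$ as in (2.1), and let $w_0,w_1$ be its Cauchy data at $s=0$. Cauchy's estimates for $\mathcal Ba-\mathcal B\phi_*$ give $|w_0|_R+R|w_1|_R\leq C_1\eta$. As a formal series,
$$
w(s)=\mathsf C(s)w_0+\mathsf S(s)w_1-\int_0^s\mathsf S(s-s')\big[f(\phi_*+w)-f(\phi_*)\big](s')\,ds' .\tag{II.2}
$$

Fix one of the half circles, and let $U\subset D$ be a thin simply connected neighborhood of it. We choose $U$ so that $\phi_*$ is bounded on $U$, and every point of $U$ is joined to $0$ by a path in $U$ of length less than $R$.

Iterate (II.2) starting from zero. We claim that every iterate has holomorphic coefficients on $U$ and satisfies
$$
|w^j(s)|_{R-\sigma}\leq C_1\eta e^{C_2\sigma}
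$$
at the endpoint $s$ of any such path of length $\sigma$. By (II.1) and submultiplicativity, as long as these norms are at most $1$, the next iterate is bounded by
$$
C_1\eta+C_2\int_0^\sigma C_1\eta e^{C_2\sigma'}d\sigma'=C_1\eta e^{C_2\sigma}.
$$
Here $C_2$ depends only on $f$, $R$ and $\sup_U|\phi_*|$. The series defining the coefficients converge locally uniformly, so the claim holds whenever $C_1\eta e^{C_2R}\leq1$.

The iterates agree with $w$ to increasing order in $s$. By Vitali's theorem and the identity theorem, their coefficients of $t^0$ converge on $U$ to $a-\phi_*$. Applying this to both half circles gives $|a-\phi_*|\leq C\eta$ on $\Gamma$.

On the other hand,
$$
\oint_\Gamma(a-\phi_*)\,ds=-\frac{2\pi i}{\beta}.
$$
This is a contradiction for small $\eta$. ∎

## References

[BM] Y. Bakhtin, J. C. Mattingly, *Malliavin calculus for infinite-dimensional systems with additive noise*, J. Funct. Anal. 249 (2007).

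[Bo] V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

[BRS] G. Bourdaud, M. Reissig, W. Sickel, *Hyperbolic equations, function spaces with exponential weights and Nemytskij operators*, Ann. Mat. Pura Appl. 182 (2003).

[CHT] J. Coe, M. Hairer, L. Tolomeo, *Quasi-Gaussianity of the 2D stochastic Navier–Stokes equations*, arXiv:2510.13460.

[CT] J.-M. Coron, E. Trélat, *Global steady-state controllability of one-dimensional semilinear heat equations*, SIAM J. Control Optim. 43 (2004).

[CoT] O. Costin, S. Tanveer, *Nonlinear evolution PDEs in $\mathbb R^+\times\mathbb C^d$: existence and uniqueness of solutions, asymptotic and Borel summability properties*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007).

[Cr] J. W. Craig, *A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations*, Proc. IEEE MILCOM, 1991.

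[DZ] G. Da Prato, J. Zabczyk, *Evolution equations with white-noise boundary conditions*, Stochastics Stochastics Rep. 42 (1993).

[DL] L. Davron, P. Lissy, *Exact output tracking for the one-dimensional heat equation and applications to the interpolation problem in Gevrey classes of order 2*, arXiv:2511.07326.

[DZZ] T. Duyckaerts, X. Zhang, E. Zuazua, *On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).

[ELT] S. Ervedoza, K. Le Balc'h, M. Tucsnak, *Reachability results for perturbed heat equations*, J. Funct. Anal. 283 (2022).

[ET] S. Ervedoza, A. Tendani-Soler, *On the reachable space for parabolic equations*, arXiv:2507.15407.

[FR] H. O. Fattorini, D. L. Russell, *Exact controllability theorems for linear parabolic equations in one space dimension*, Arch. Rational Mech. Anal. 43 (1971).

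[FZ] E. Fernández-Cara, E. Zuazua, *Null and approximate controllability for weakly blowing up semilinear heat equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 17 (2000).

[FT] C. Foias, R. Temam, *Gevrey class regularity for the solutions of the Navier–Stokes equations*, J. Funct. Anal. 87 (1989).

[Fr] A. Friedman, *On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations*, J. Math. Mech. 7 (1958).

[HKN] M. Hairer, S. Kusuoka, H. Nagoji, *Singularity of solutions to singular SPDEs*, arXiv:2409.10037.

[HM] M. Hairer, J. C. Mattingly, *A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs*, Electron. J. Probab. 16 (2011).

[HO] A. Hartmann, M.-A. Orsoni, *Separation of singularities for the Bergman space and application to control theory*, J. Math. Pures Appl. 150 (2021).

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

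[LR] C. Laurent, L. Rosier, *Exact controllability of nonlinear heat equations in spaces of analytic functions*, arXiv:1812.06637.

[MRR] P. Martin, L. Rosier, P. Rouchon, *On the reachable states for the boundary control of the heat equation*, Appl. Math. Res. Express (2016).

[MP] J. C. Mattingly, É. Pardoux, *Malliavin calculus for the stochastic 2D Navier–Stokes equation*, Comm. Pure Appl. Math. 59 (2006).

[MS] J. C. Mattingly, T. M. Suidan, *The small scales of the stochastic Navier–Stokes equations under rough forcing*, J. Stat. Phys. 118 (2005).

[MRT] S. Micu, I. Rovenţa, M. Tucsnak, *Bergman-space regularity for the heat equation with white-noise boundary forcing*, arXiv:2604.07149.

[Ra] R. Ramer, *On nonlinear transformations of Gaussian measures*, J. Funct. Anal. 15 (1974).

[VK] R. Vazquez, M. Krstic, *Control of 1-D parabolic PDEs with Volterra nonlinearities, Part I: Design*, Automatica 44 (2008).
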